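# Transference of linear configurations between cyclic groups, without nilsequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candela and Sisask proved that the averages of a function on $\mathbb Z_p$ over systems of linear forms can be approximately reproduced on $\mathbb Z_q$, for any large primes $p,q$. Their proof uses the inverse theorem for the Gowers norms and equidistribution on nilmanifolds. We give a short proof that uses neither. It needs only Loeb measure, the Cauchy–Schwarz inequality and the spectral theorem for compact operators. We also remove the hypothesis that the forms are pairwise independent.

## 1. Introduction

A *system* is a list $\Phi=(\phi_1,\dots,\phi_\ell)$ of nonzero integer linear forms in $D$ variables. It has *size at most $L$* if $D$, $\ell$ and the absolute values of its coefficients are at most $L$. For a finite abelian group $A\ne0$, let $p(A)$ be the least prime factor of $|A|$. For $f:A\to[0,1]$ put
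$$S_\Phi(f)=\mathbb E_{x\in A^D}\,f(\phi_1(x))\cdots f(\phi_\ell(x)).$$

**Theorem 1.** *For all $L$ and $\delta>0$ there is $N_0$ with the following property. Let $A,B$ be finite abelian groups with $p(A),p(B)\ge N_0$. For every $f:A\to[0,1]$ there is $f':B\to[0,1]$ such that $|S_\Phi(f)-S_\Phi(f')|\le\delta$ for every system $\Phi$ of size at most $L$ whose forms are pairwise linearly independent.*

For cyclic groups this is the transference theorem of Candela and Sisask, in the strongest form they state [CS2, Theorems 1.8 and 7.1, §9.1].

**Previous work.** Croot [Cr] treated three-term progressions by Fourier analysis, and [CS1] treats families of single equations. The only proof of the general theorem known to me is that of [CS2]. It combines:

- Szegedy's periodic inverse theorem [Sz2], which rests on nilspace theory [CamS];
- a regularity lemma and a factorization theorem for periodic nilsequences;
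- the Green–Tao counting lemma [GT2], which rests on quantitative equidistribution [GT3];
- a construction of periodic irrational polynomial sequences.

Manners [M1] simplified the first input by deducing it from the Green–Tao–Ziegler inverse theorem [GTZ]. The counting lemma was later found to require a "flag" condition on the system, which [CS2] does not assume. See the 2020 revision of [GT2], and Altman [A] for a replacement.

**What is new.** Sections 2–5 prove Theorem 1 using none of these ingredients, and with no flag condition. Section 6 adds a rounding argument that gives more.

**Theorem 2.** *Theorem 1 holds for all systems of size at most $L$, with no independence hypothesis. If $f$ is an indicator function, $f'$ can be taken to be one.*

Let $m_\Phi(\alpha,A)$ be the minimum of $S_\Phi(1_E)$ over sets $E\subseteq A$ of density at least $\alpha$. For a finite family $\mathcal F$ of systems, let $d_{\mathcal F}(A)$ be the largest density of a set $E$ with $S_\Phi(1_E)=0$ for all $\Phi\in\mathcal F$.

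**Corollary 3.** *For all $\Phi$, $\mathcal F$ and $\alpha\in[0,1]$, the quantities $m_\Phi(\alpha,A)$ and $d_{\mathcal F}(A)$ converge as $p(A)\to\infty$.*

This contains the convergence theorems of [CS2], and covers the dependent systems left open in its Appendix D. As in that paper, the statement about $d_{\mathcal F}$ also uses an arithmetic removal lemma.

**The idea.** In an ultraproduct, take a maximal invariant $\sigma$-algebra $\mathcal B$ all of whose functions can be transferred. If $\mathcal B$ fails to control some Gowers norm, an eigenvector supplies a circle-valued function outside $\mathcal B$ with a higher derivative determined by $\mathcal B$. We transfer this derivative, integrate it on $\mathbb Z_q$, and add a random monomial as the constant of integration. This enlarges $\mathcal B$, a contradiction. We never classify the functions in $\mathcal B$, which is why nilmanifolds do not appear. The proof gives no bound on $N_0$.

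**Borrowed ideas.** Proposition 6 is a form of Szegedy's decomposition into higher-order characters, and its algebra of kernels comes from [Sz1]. The use of two adjacent edges adapts an argument of Host and Kra [HK]. Lemma 8 combines self-correction in the style of [BLR] with the averaging of small cocycles from [CamS]; see [CSz, M2] for related cocycle results. Section 6 is a Rokhlin-tower argument, a method applied to two-variable equations in [AC]. Everything needed from these sources is proved below.

## 2. The framework

Write $\mathbb T=\mathbb R/\mathbb Z$, $e(\theta)=e^{2\pi i\theta}$ and $T_hg(x)=g(x+h)$. For $\theta\in\mathbb T$, let $\|\theta\|$ be its distance to $0$.

An *$n$-cube* in an abelian group is a map $c(\alpha)=x+\alpha\cdot h$ on $\{0,1\}^n$, identified with $(x;h_1,\dots,h_n)$. Write $\sum^\pm_\alpha$ for $\sum_\alpha(-1)^{|\alpha|}$. For a $\mathbb T$-valued function $\psi$, put
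$$d^n\psi(c)=\sum\nolimits^\pm_\alpha\psi(c(\alpha)).$$

### Standard facts

Fix groups $A_i$ with $p(A_i)\to\infty$, primes $q_i\to\infty$, and a nonprincipal ultrafilter, along which all limits in $i$ are taken. Let $G$ and $H$ be the ultraproducts of the $A_i$ and of the $\mathbb Z_{q_i}$. Both are $\mathbb Q$-vector spaces. Each $G^D$ and $H^D$ carries its Loeb probability measure, with the following properties (see [ES]).

- Limits of functions into a compact metric space are measurable, and every measurable function into such a space is almost everywhere a limit. The integral of a bounded limit is the limit of the averages.
- Fubini's theorem holds on $G^{a+b}=G^a\times G^b$, although the Loeb $\sigma$-algebra is larger than the product $\sigma$-algebra.
- Translations and surjective maps given by rational matrices preserve measure.

Functions are identified when they agree almost everywhere. All $\sigma$-algebras contain the null sets, and $g\in\mathcal C$ means that $g$ is $\mathcal C$-measurable.

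An integrable function lies in $\mathcal C$ if and only if it is orthogonal to every bounded $g$ with $\mathbb E(g|\mathcal C)=0$. Hence, by Fubini, *averaging preserves measurability*: if $W$ is integrable and $W(\cdot,t)\in\mathcal C$ for almost all $t$, then $\int W(\cdot,t)\,dt\in\mathcal C$. Fubini also shows that a function invariant under every translation is constant.

The Gowers inner product of order $k$ of bounded functions $(g_\alpha)_{\alpha\in\{0,1\}^k}$ is $\int\prod_\alpha g_\alpha(x+\alpha\cdot h)\,dx\,dh$, with the factors of odd $|\alpha|$ conjugated. It equals $\|g\|_{U^k}^{2^k}$ when all $g_\alpha=g$. In general its modulus is at most $\prod_\alpha\|g_\alpha\|_{U^k}$, by the Gowers–Cauchy–Schwarz inequality [G].

For pairwise independent forms and $|g_j|\le1$ we have the generalized von Neumann inequality (cf. [GT1])
$$\Big|\int\prod_{j=1}^\ell g_j(\phi_j(x))\,dx\Big|\le\min_j\|g_j\|_{U^\ell}.\tag{1}$$
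To get the bound for $g_1$, choose $a_j\in\mathbb Q^D$ for $j\ge2$ with $\phi_j(a_j)=0$ and $\phi_1(a_j)=1$. Replace $x$ by $x+\sum a_js_j$, average over $s_j\in G$, and apply Cauchy–Schwarz once for each $s_j$.

**Lemma 4.** *Let $\mathcal C$ be a translation-invariant $\sigma$-algebra on $G^D$. Let $\theta:G^D\to\mathbb T$ be measurable, with $T_h\theta-\theta\in\mathcal C$ for all $h$. Then either $\theta\in\mathcal C$ or $\mathbb E(e(\theta)|\mathcal C)=0$.*

*Proof.* The function $e(-\theta)\,\mathbb E(e(\theta)|\mathcal C)$ is invariant under translations, so it is constant. ∎

### Phases

Call a $\sigma$-algebra $\mathcal B$ of measurable subsets of $G$ *invariant* if it is preserved by translations and by the dilations $x\mapsto tx$, $t\in\mathbb Q^\times$. For a function $F$ on $G$ and $x\in G^D$, write
$$\mathbf F(x)=\big(F(v(x))\big)_v,$$
where $v$ runs over the nonzero rational linear forms in $D$ variables. We use the same notation on $H$.

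For invariant $\mathcal B$, let $\mathcal B_D$ be the $\sigma$-algebra on $G^D$ generated by all $\mathbf F$ with $F\in\mathcal B$. It is translation-invariant, and $\mathcal B_1=\mathcal B$. Countably many sets can be encoded in one function. So every function in $\mathcal B_D$ has the form $\Theta(\mathbf F)$, with $\Theta$ Borel and $F:G\to[0,1]$ in $\mathcal B$.

By this representation and invariance, fixing one variable of a function in $\mathcal B_{D+1}$, at almost any value, gives a function in $\mathcal B_D$. In particular, *dummy variables can be removed*: a function of $D$ variables that lies in some $\mathcal B_{D'}$, $D'>D$, lies in $\mathcal B_D$.

For $k\ge0$, a *phase of degree at most $k$ over $\mathcal B$* is a measurable $\chi:G\to\mathbb T$ such that
$$T_h\chi-\chi\in\mathcal B\ \text{ for all }h\in G,\qquad d^{k+1}\chi\in\mathcal B_{k+2}.$$

### Models

Let $F$ and $F'$ be measurable maps from $G$ and $H$ to the same compact metric space. Call $F'$ a *model* of $F$ if $\mathbf F$ and $\mathbf F'$ have the same distribution for every $D$. In that case, any Borel function of the dilates of $F$ is modelled by the same function of the dilates of $F'$.

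Call $\mathcal B$ *transferable* if every $F:G\to[0,1]$ in $\mathcal B$ has a model. Then so does every $\mathcal B$-measurable map into a compact metric space.

**Lemma 5.** *There is a maximal invariant transferable $\sigma$-algebra.*

*Proof.* The trivial $\sigma$-algebra is invariant and transferable. A bounded function measurable for the $\sigma$-algebra generated by a chain is an $L^1$-limit of its conditional expectations on members of the chain. By Zorn's lemma, it suffices to show that an $L^1$-limit $F$ of $[0,1]$-valued functions with models has a model.

Moments determine these distributions, and denominators can be cleared by scaling the variables. So $F'$ models $F$ exactly when $S_\Phi(F')=S_\Phi(F)$ for all systems $\Phi$. Enumerate the systems as $\Phi_1,\Phi_2,\dots$, and choose $g_i:\mathbb Z_{q_i}\to[0,1]$ minimizing
$$\sum_j2^{-j}\,|S_{\Phi_j}(g_i)-S_{\Phi_j}(F)|.$$
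Each $S_\Phi$ is $L^1$-continuous, so the models of the approximants show that these minima have limit $0$. Thus $\lim g_i$ models $F$. ∎

Theorem 1 follows from two propositions.

**Proposition 6.** *Suppose that $\mathcal B$ is invariant and contains every phase over $\mathcal B$. If $f$ is bounded and $\mathbb E(f|\mathcal B)=0$, then $\|f\|_{U^k}=0$ for all $k\ge1$.*

**Proposition 7.** *A maximal invariant transferable $\sigma$-algebra contains every phase over itself.*

*Proof of Theorem 1.* The group $B$ surjects onto $\mathbb Z_{p(B)}$, and pulling back along a surjective homomorphism preserves every $S_\Phi$. So we may assume that $B$ has prime order.

If the theorem fails, take counterexamples $f_i:A_i\to[0,1]$, with targets $\mathbb Z_{q_i}$ and $p(A_i),q_i\to\infty$. Let $f=\lim f_i$, take $\mathcal B$ from Lemma 5, and let $f'=\lim f_i'$ be a model of $\mathbb E(f|\mathcal B)$. By the two propositions and (1),
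$$S_\Phi(f)=S_\Phi(\mathbb E(f|\mathcal B))=S_\Phi(f')$$
for every pairwise independent system. There are finitely many systems of size at most $L$, so some $f_i'$ satisfies the conclusion for $f_i$. This is a contradiction. ∎

## 3. Finding a phase: proof of Proposition 6

The case $k=1$ is clear. Assume the statement for $k$. Suppose that $\mathbb E(f|\mathcal B)=0$ but $\|f\|_{U^{k+1}}>0$. We may take $f$ real.

A Gowers inner product of order $k+1$ is the average over $h$ of the order-$k$ inner product of the functions $g\,\overline{T_hg'}$. Here $(g,g')$ runs over the pairs of functions on the edges in any one direction. The induction hypothesis and Gowers–Cauchy–Schwarz therefore give:

> **(E)** In an inner product of order $k+1$, the functions $g,g'$ on an edge enter only through the functions $\mathbb E(g\overline{T_hg'}\,|\,\mathcal B)$, $h\in G$. If these all vanish, so does the inner product.

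**An algebra of kernels.** For a Hilbert–Schmidt operator on $L^2(G)$ with kernel $\kappa$, put $\kappa_h(x)=\kappa(x,x+h)$. Let $\mathcal K$ consist of those operators with $\kappa_h\in\mathcal B$ for almost all $h$. It is closed in the Hilbert–Schmidt norm. We have
$$(\kappa^*)_h=\overline{T_h\kappa_{-h}},\qquad(\kappa\kappa')_h=\int\kappa_t\,T_t\kappa'_{h-t}\,dt,\qquad(aT_t\kappa)_h=a\,T_t\kappa_{h-t}.$$
So $\mathcal K$ is a $*$-algebra, and it is closed under left multiplication by $aT_t$ for bounded $a\in\mathcal B$ and $t\in G$.

For $s\in G^k$ let $f_s(x)=\prod_{\alpha\ne0}f(x+\alpha\cdot s)$, and put
$$\kappa(x,y)=\int f_s(x)f_s(y)\,ds.$$
This average of product functions is the bounded kernel of a positive Hilbert–Schmidt operator. For bounded $g$, the integral $\int g\kappa_h$ is an order-$k$ inner product with $g$ at one vertex. It vanishes when $\mathbb E(g|\mathcal B)=0$, so $\kappa\in\mathcal K$.

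Also, $\langle\kappa g,g\rangle$ is the order-$(k+1)$ inner product with $g$ at both ends of one edge and $f$ elsewhere. This has two consequences.

- Since $\langle\kappa f,f\rangle>0$, the function $f$ is not orthogonal to some eigenspace $\mathcal E$ with positive eigenvalue. This space is finite-dimensional and consists of bounded functions.
- Every nonzero $u\in\mathcal E$ has $\|u\|_{U^{k+1}}>0$, by Gowers–Cauchy–Schwarz.

**A projection of rank one.** The orthogonal projection onto $\mathcal E$ is a Hilbert–Schmidt limit of polynomials in $\kappa$ without constant term, so it lies in $\mathcal K$. Among orthogonal projections $P\in\mathcal K$ with range in $\mathcal E$ and $Pf\ne0$, take one of least rank. Then $P\mathcal KP=\mathbb CP$. Otherwise a self-adjoint element of $P\mathcal KP$ would split $P$ into smaller spectral projections in $\mathcal K$, one of which does not kill $f$.

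In particular, $PaT_hP$ is a multiple of $P$ for every bounded $a\in\mathcal B$ and every $h$. If the range of $P$ contained orthonormal vectors $u,u'$, it would follow that
$$\mathbb E(u\overline{T_hu}\,|\,\mathcal B)=\mathbb E(u'\overline{T_hu'}\,|\,\mathcal B),\qquad\mathbb E(u'\overline{T_hu}\,|\,\mathcal B)=0.$$
Start with $u$ at every vertex of $\{0,1\}^{k+1}$. By (E) and the first identity, replacing $u$ by $u'$ at both ends of the edge $\{0,e_1\}$ does not change the inner product. The edge $\{0,e_2\}$ now carries $(u',u)$, so the inner product is zero. This contradicts $\|u\|_{U^{k+1}}>0$.

Hence $P$ has kernel $u(x)\overline{u(y)}$ for a unit vector $u\in\mathcal E$ with $\langle f,u\rangle\ne0$. Since $P\in\mathcal K$, we have $u\overline{T_hu}\in\mathcal B$ for almost all $h$. This holds for every $h$, because
$$u\overline{T_hu}=\int(u\overline{T_tu})\;T_t(u\overline{T_{h-t}u})\,dt.$$

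**Normalization.** Taking $h=0$ shows that the set $\{u\ne0\}$ lies in $\mathcal B$. A countable union of its translates of maximal measure is translation-invariant, hence conull. So there are $h_j\in G$ and a countable partition of $G$ into sets $\Omega_j\in\mathcal B$ such that
$$w=\sum_j1_{\Omega_j}T_{h_j}u$$
is nonzero almost everywhere. The functions $w\overline{T_hw}$ and $u\bar w$ lie in $\mathcal B$. Define $\chi$ by $e(\chi)=w/|w|$. Then $T_h\chi-\chi\in\mathcal B$ for all $h$, and $u=a\,e(\chi)$ with $a\in\mathcal B$ bounded.

The inequality $\|u\|_{U^{k+1}}>0$ now says that $e(d^{k+1}\chi)$ correlates with a function in $\mathcal B_{k+2}$. Lemma 4 gives $d^{k+1}\chi\in\mathcal B_{k+2}$, so $\chi$ is a phase over $\mathcal B$. By hypothesis $\chi\in\mathcal B$, and so $u\in\mathcal B$. This contradicts $\langle f,u\rangle\ne0$. ∎

## 4. Integration on a cyclic group

Fix $n\ge2$. In this section, cubes are $n$-cubes. A *double cube* is a map
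$$Y(\alpha,\beta)=\sum_{i,j=0}^na_{ij}\alpha_i\beta_j\qquad(\alpha,\beta\in\{0,1\}^n,\ \ \alpha_0=\beta_0=1).$$
Its rows $Y(\cdot,\beta)$ and columns $Y(\alpha,\cdot)$ are cubes. *Triple cubes* $Z(\alpha,\beta,\gamma)=\sum a_{ijl}\alpha_i\beta_j\gamma_l$ are defined likewise. Random ones have independent uniform coefficients.

A $\mathbb T$-valued function $\rho$ on cubes has the following $n+1$ *defects*:
$$X(Y)=\sum\nolimits^\pm_\beta\rho(Y(\cdot,\beta))-\sum\nolimits^\pm_\alpha\rho(Y(\alpha,\cdot)),$$
$$C_j(x,h,h')=\rho(x;\dots,h_j+h',\dots)-\rho(x;\dots,h_j,\dots)-\rho(x+h_j;\dots,h',\dots).$$
Here $1\le j\le n$, and the directions not displayed are unchanged.

Each defect has the form $R(z)=\sum_l\pm\rho(M_lz)$, with surjective linear maps $M_l:\mathbb Z^m\to\mathbb Z^{n+1}$. In each, the vertices $(M_lz)(\alpha)$ can be paired off into identical linear forms carrying opposite signs $\pm(-1)^{|\alpha|}$. In particular, all defects of $d^n\psi$ vanish. The converse holds in a stable form.

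**Lemma 8.** *Let $\rho:\mathbb Z_q^{n+1}\to\mathbb T$ satisfy $\mathbb E\|R\|\le\varepsilon$ for each defect $R$. Then $\mathbb E\|\rho-d^n\psi\|=O(\varepsilon)$ for some $\psi:\mathbb Z_q\to\mathbb T$. The implied constant depends only on $n$.*

*Proof.* We may assume $\varepsilon$ is small. We change $\rho$ a bounded number of times by functions of mean size $O(\varepsilon)$, which keeps all mean defects $O(\varepsilon)$. Write $U\approx U'$ if $\mathbb E\|U-U'\|=O(\varepsilon)$ under the conditioning in force.

Every triple cube satisfies
$$\sum\nolimits^\pm_\gamma X(Z(\cdot,\cdot,\gamma))-\sum\nolimits^\pm_\beta X(Z(\cdot,\beta,\cdot))+\sum\nolimits^\pm_\alpha X(Z(\alpha,\cdot,\cdot))=0,\tag{2}$$
since each value of $\rho$ occurs twice with opposite signs. Write $Z_{12}=Z(\cdot,\cdot,0)$, $Z_1=Z(\cdot,0,0)$, and so on.

*Step 1: arrange that $X(Y)\approx0$ given $Y(0,0)=x$, for every $x$.*

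Condition on $Z(0,0,0)=x$. The slices in (2) with nonzero index are uniformly random double cubes, so
$$X(Z_{12})-X(Z_{13})+X(Z_{23})\approx0.\tag{3}$$
Fix the coefficients $a_{ijl}$ with $l\ge1$ at values for which (3) still holds. Then $Z_{13}$ is a function of $Z_1$, and $Z_{23}$ is a function of $Z_2$. This gives functions $b,b'$ on cubes based at $x$ such that
$$X(Y)\approx b(Y(\cdot,0))-b'(Y(0,\cdot))\quad\text{given }Y(0,0)=x.$$
Substitute this for all three terms of (3), with those coefficients random again. The result is $b(Z_2)\approx b'(Z_2)$, so we may take $b'=b$.

The cubes $Y(\cdot,0)$ and $Y(0,\cdot)$ are independent given $x$. After subtracting a suitable constant from $b$, we therefore have
$$\mathbb E\big(\|b(c)\|\ \big|\ c(0)=x\big)\le\mathbb E\big(\|X(Y)\|\ \big|\ Y(0,0)=x\big)+O(\varepsilon).$$
Doing this for each $x$ defines $b$ on all cubes, with $\mathbb E\|b\|=O(\varepsilon)$. Replace $\rho$ by $\rho-b$. This achieves the goal, because rows and columns with nonzero index are uniform given $Y(0,0)$.

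*Step 2: arrange that $X(Y)\approx0$ given $Y(\cdot,0)=c$, for every cube $c$.*

Condition on $Z_1=c$. Each slice $Z(\alpha,\cdot,\cdot)$ is uniform given its corner $c(\alpha)$, so Step 1 applies to it. The other slices with nonzero index are uniform. Thus (2) gives $X(Z_{12})\approx X(Z_{13})$.

These two faces are independent given $c$. So there is a value $b(c)$ such that $X(Y)\approx b(c)$ given $Y(\cdot,0)=c$. By Step 1, $b$ has mean size $O(\varepsilon)$ on the cubes with any prescribed base point. Replace $\rho$ by $\rho-b$. This achieves the goal: given row $0$, each other row is uniform, and each column is uniform given its base point.

*Step 3: every defect is now $O(\varepsilon)$ everywhere.*

Let $R(z)=\sum_l\pm\rho(M_lz)$ be a defect, and fix $z\in\mathbb Z_q^m$. Take a random cube $(z_\beta)$ in $\mathbb Z_q^m$ based at $z$, and put $Y_l(\cdot,\beta)=M_lz_\beta$. Then $Y_l$ is uniform among double cubes whose row $0$ is $M_lz$. The column terms cancel in pairs, just as the vertices do, so
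$$\sum_l\pm X(Y_l)=\sum\nolimits^\pm_\beta R(z_\beta).\tag{4}$$
By Step 2 the left side is $\approx0$. For $\beta\ne0$ the point $z_\beta$ is uniform, so $R(z_\beta)\approx0$. Hence $\|R(z)\|=O(\varepsilon)$.

*Step 4: arrange that every $C_j$ vanishes identically.*

By Step 3 we can regard all defects, including $X$, as real numbers of size $O(\varepsilon)$. Since $\varepsilon$ is small, (4) then holds in $\mathbb R$. Put
$$b(c)=\mathbb E\big(X(Y)\ \big|\ Y(\cdot,0)=c\big)=O(\varepsilon).$$
Averaging (4) gives $\sum_l\pm b(M_lz)=R(z)-\mathbb ER$. So after replacing $\rho$ by $\rho-b$, every defect is a constant of size $O(\varepsilon)$. Evaluating at $z=0$ shows that each $C_j$ equals $-\rho(0)$. Subtract the constant $\rho(0)$ from $\rho$.

*Step 5: integrate.*

View $\rho$ as a periodic function on $\mathbb Z^{n+1}$. Solve the recurrence
$$d^n\psi(x;1,\dots,1)=\rho(x;1,\dots,1)$$
for $\psi:\mathbb Z\to\mathbb T$. Both $\rho$ and $d^n\psi$ have $C_j=0$. Using this with $h'=1$, for $j=1,\dots,n$ in turn, gives $d^n\psi=\rho$ on all of $\mathbb Z^{n+1}$.

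The identity $C_1=0$ also gives $\rho(x;0,1,\dots,1)=0$, and hence $d^n\psi(x;q,1,\dots,1)=0$. So the $(n-1)$st difference of $g(x)=\psi(x+q)-\psi(x)$ vanishes. By Newton's formula, $g$ is a real polynomial of degree at most $n-2$, taken mod $1$. Choose a real polynomial $Q$ of degree at most $n-1$ with $Q(x+q)-Q(x)=g(x)$. Then $\psi-Q$ is $q$-periodic, and $d^n(\psi-Q)=\rho$. ∎

## 5. Transferring a phase: proof of Proposition 7

Let $V$ be the space of rational linear forms in $x_1,x_2,\dots$. For $r=\sum r_v[v]$ in the group ring $\mathbb Z[V]$, define the polynomials
$$\mu_j(r)=\sum r_vv^j\qquad(j\ge0).$$
If $r$ is supported on nonzero forms and $\chi$ is $\mathbb T$-valued, put $\chi_r(x)=\sum r_v\chi(v(x))$.

A *free $n$-cube* is an element $[v_0]\prod_{j=1}^n(1-[v_j])$ with $v_0,\dots,v_n$ linearly independent. For such an $r$ we have $\chi_r=d^n\chi\circ M$, where $M=(v_0,\dots,v_n)$ preserves measure.

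**Lemma 9.** *Let $n\ge1$. If $r$ is supported on nonzero forms and $\mu_0(r)=\dots=\mu_{n-1}(r)=0$, then $r$ is an integer combination of free $n$-cubes.*

*Proof.* Let $I=\ker\mu_0$, the ideal generated by the elements $[v]-1$. The map $[v]\mapsto\exp(v)$ is a ring homomorphism into formal power series. It shows that, for $j\ge1$, the map $\mu_j$ kills $I^{j+1}$ and sends $\prod_{i=1}^j([v_i]-1)$ to $j!\,v_1\cdots v_j$.

Modulo $I^{j+1}$, these products generate $I^j$ additively, and they are symmetric and additive in each $v_i$. Tensor products of $\mathbb Q$-vector spaces over $\mathbb Z$ and over $\mathbb Q$ agree. So the products define a surjection $\operatorname{Sym}^jV\to I^j/I^{j+1}$, whose composite with $\mu_j$ is multiplication by $j!$. Hence $\mu_j$ is injective on $I^j/I^{j+1}$. It follows by induction that $r\in I^n$.

Write $r$ as a combination of elements $[v_0]\prod_{j=1}^n(1-[v_j])$. Take new variables $w_1,\dots,w_n$, put $\square=\prod_j(1-[w_j])$, and split
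$$r=r\square+r(1-\square).$$
The first term, $\sum r_v[v]\square$, is a combination of free cubes. The second is a combination of translates of $r$ by nonzero forms in the $w_j$. It is therefore a combination of elements $[v_0]\prod_j(1-[v_j])$ with $v_0\notin\operatorname{span}(v_1,\dots,v_n)$. Each of these expands into free cubes on substituting
$$1-[v_j]=(1-[v_j+u_j])-[v_j](1-[u_j]),$$
with further new variables $u_j$. ∎

*Proof of Proposition 7.* Let $\mathcal B$ be maximal, and let $\chi$ be a phase of degree at most $k$ over it. We show $\chi\in\mathcal B$ by induction on $k$. For $k=0$, fix $x$ in the relation $\chi(x)-\chi(x+h)\in\mathcal B_2$.

Now let $k\ge1$ and $n=k+1$. Below, $r$ is always supported on nonzero forms.

**Step 1: pass to the homogeneous part.** Write $\Delta_sQ(t)=Q(t+s)-Q(t)$. Expanding $\Delta_1^{k-1}\Delta_{1/k!}Q(1)$ as $\sum_t\sigma_tQ(t)$ gives finitely many integers $\sigma_t$, indexed by positive rationals, with
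$$\sum_t\sigma_tt^j=0\quad(0\le j<k),\qquad\sum_t\sigma_tt^k=1.$$
Put $\chi^\circ(x)=\sum_t\sigma_t\chi(tx)$ and $r^\circ=\sum_{t,v}\sigma_tr_v[tv]$. Then
$$(\chi^\circ)_r=\chi_{r^\circ},\qquad\mu_j(r^\circ)=0\quad(j<k),\qquad\mu_k(r^\circ)=\mu_k(r).$$

Let $\xi=\chi^\circ$. By invariance, $T_h\xi-\xi\in\mathcal B$ for all $h$. If $r$ is a free $k$-cube, Lemma 9 writes $r-r^\circ$ as a combination of free $n$-cubes. Removing dummy variables gives $d^k(\chi-\xi)\in\mathcal B_{k+1}$. By induction $\chi-\xi\in\mathcal B$, so it suffices to show $\xi\in\mathcal B$.

Lemma 9 also shows:

> **(R)** If $\mu_k(r)=0$, then $r^\circ$ is an integer combination of free $n$-cubes. So $\xi_r$ is the corresponding combination of functions $d^n\chi\circ M$.

Taking $r=[mx_1]-m^k[x_1]$ and removing dummy variables, we get
$$\xi(mx)-m^k\xi(x)\in\mathcal B\qquad(m\in\mathbb Z\setminus\{0\}).\tag{5}$$

Suppose that $\xi\notin\mathcal B$. By (5), $m\xi\notin\mathcal B$ for every integer $m\ne0$. So Lemma 4 gives
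$$\mathbb E(e(m\xi)\,|\,\mathcal B)=0\qquad(m\in\mathbb Z\setminus\{0\}).\tag{6}$$

The $\sigma$-algebra $\mathcal B'$ generated by $\mathcal B$ and the dilates of $\xi$ is invariant and strictly larger than $\mathcal B$. We show that it is transferable, which is a contradiction.

A given function in $\mathcal B'$ is a Borel function of the dilates of $(F,\xi)$, for some $F:G\to[0,1]$ in $\mathcal B$. Choose $F$ so that also $d^n\chi=\Theta(\mathbf F)$ with $\Theta$ Borel, and let $F'$ be a model of $F$. It suffices to find $\xi':H\to\mathbb T$ such that $(F',\xi')$ models $(F,\xi)$. By Stone–Weierstrass, this means that
$$\int W(\mathbf F)\,e(\xi_r)=\int W(\mathbf F')\,e(\xi'_r)\tag{7}$$
for every monomial $W$ and every $r$. These are countably many conditions.

**Step 2: construct $\xi'$.** Put $\rho=\Theta(\mathbf F')$ on $H^{n+1}$. Each defect of $d^n\chi$ is a Borel function of $\mathbf F$ that vanishes almost everywhere. Since $F'$ models $F$, the defects of $\rho$ vanish almost everywhere too.

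Write $\rho=\lim\rho_i$. The mean defects of $\rho_i$ have limit $0$, so Lemma 8 gives $\psi=\lim\psi_i$ with $d^n\psi=\rho$. For $\lambda_i\in\mathbb Z_{q_i}$ to be chosen, set
$$\xi'(y)=\psi^\circ(y)+\lim_i\frac{\lambda_iy_i^k}{q_i}\qquad(y=(y_i)\in H).$$
With $P=\mu_k(r)$, evaluated modulo $q_i$, we then have
$$\xi'_r(y)=\psi_{r^\circ}(y)+\lim_i\frac{\lambda_iP(y_i)}{q_i}\qquad(y\in H^D).$$

**Step 3: if $P=0$, then (7) holds.** By (R), $\xi_r$ is a combination of functions $\Theta(\mathbf F)\circ M$, and $\xi'_r$ is the same combination of the functions $\Theta(\mathbf F')\circ M$. So the integrands in (7) are the same Borel function of $\mathbf F$ and of $\mathbf F'$.

**Step 4: if $P\ne0$, then both sides of (7) vanish for suitable $\lambda_i$.**

For the left side, choose $a\in\mathbb Z^D$ such that $m=P(a)\ne0$ and every form $v$ occurring in $W$ or $r$ takes a nonzero integer value at $a$. Fix $x\in G^D$ and restrict the integrand to the line $x+as$, $s\in G$. By (5) and $T_h\xi-\xi\in\mathcal B$, each function
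$$s\mapsto\xi\big(v(x)+v(a)s\big)-v(a)^k\xi(s)$$
lies in $\mathcal B$. So the restricted integrand is $e(m\xi(s))$ times a bounded function in $\mathcal B$. Its integral over $s$ is zero by (6). Now average over $x$.

For the right side, write $W(\mathbf F')e(\psi_{r^\circ})=\lim g_i$ with $|g_i|\le1$. For large $i$, the polynomial $P$ is defined and has degree $k$ modulo $q_i$. Orthogonality and the Schwartz–Zippel bound give
$$\mathbb E_{\lambda\in\mathbb Z_{q_i}}\Big|\mathbb E_{y\in\mathbb Z_{q_i}^D}\,g_i(y)\,e\big(\lambda P(y)/q_i\big)\Big|^2\le\Pr_{y,y'}\big(P(y)=P(y')\big)\le\frac k{q_i}.$$
Enumerate the pairs $(W,r)$ with $P\ne0$, and sum these squared moduli with weights $2^{-j}$, omitting terms undefined modulo $q_i$. The mean of this sum over $\lambda$ tends to $0$. Let $\lambda_i$ minimize the sum. Then the right side of (7) vanishes for all these pairs at once. ∎

This completes the proof of Theorem 1.

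## 6. Sets, dependent forms and convergence

*Proof of Theorem 2.* After rounding, we may assume that $f$ takes values in a finite set $K\subset[0,1]$ depending only on $L$ and $\delta$. For indicators take $K=\{0,1\}$. We produce $f'$ with values in $K$.

As in the proof of Theorem 1, pass to $f=\lim f_i:G\to K$ and take $\mathcal B$ from Lemma 5. Given $\eta>0$, it suffices to find $f_i':\mathbb Z_{q_i}\to K$ with $\lim S_\Phi(f'_i)=S_\Phi(f)+O(L\eta)$ for all $\Phi$ of size at most $L$.

Group proportional forms, so that $\Phi$ consists of the forms $tv_j$, $t\in\Gamma_j$, with the $v_j$ pairwise independent. The $\Gamma_j$ are lists drawn from a finite set $\Gamma\subset\mathbb Q^\times$ depending only on $L$. Let $g_j$ be the conditional expectation of $\prod_{t\in\Gamma_j}f(tx)$ on $\mathcal B$. By (1) and the two propositions,
$$S_\Phi(f)=\int\prod_jg_j(v_j(x))\,dx.\tag{8}$$

Take a large box $C$ in the finitely generated abelian group $\langle\Gamma\rangle$, including the whole torsion factor. Then $U=\bigcup_{t\in\Gamma}tC$ and $U_0=\bigcap_{t\in\Gamma}tC$ satisfy $|U_0|\ge(1-\eta)|U|$. For a pattern $\pi\in K^C$, let $\nu_\pi(x)$ be the conditional probability, given $\mathcal B$, that $f(x/c)=\pi(c)$ for all $c\in C$. By dilation invariance,
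$$g_j(x)=\mathbb E_{u\in U_0}\sum_\pi\nu_\pi(ux)\prod_{t\in\Gamma_j}\pi(u/t).\tag{9}$$
The map $\nu$ from $G$ to the simplex of distributions on $K^C$ has a model $\lim\nu'_i$. Define $g'_{j,i}$ by (9), with $\nu'_i$ in place of $\nu$.

Give each $z\in\mathbb Z_{q_i}$ a uniform label in $[0,1]$ and a pattern $\pi_z$ with distribution $\nu_i'(z)$, all independently. For large $i$ and $y\ne0$, let $c\in C$ minimize the label of $cy$, and put $f_i'(y)=\pi_{cy}(c)$. Choose $f_i'(0)\in K$ arbitrarily.

The least label in $Uy$ occurs at $uy$ for a uniformly random $u\in U$. If $u\in U_0$, then $f_i'(ty)=\pi_{uy}(u/t)$ for all $t\in\Gamma$. Hence
$$\mathbb E\prod_{t\in\Gamma_j}f_i'(ty)=g'_{j,i}(y)+O(\eta).$$
This product depends only on the choices made at points of $Uy$.

For all but a proportion $o(1)$ of $y\in\mathbb Z_{q_i}^D$, the sets $Uv_j(y)$ are disjoint and avoid $0$, so the corresponding products are independent. By (8), (9) and the model property,
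$$\lim\mathbb E\,S_\Phi(f_i')=S_\Phi(f)+O(L\eta).$$
Likewise, the terms of $S_\Phi(f_i')$ indexed by $y$ and $y'$ are independent for all but a proportion $o(1)$ of pairs. So its variance tends to $0$. Chebyshev's inequality gives outcomes that work for all the finitely many $\Phi$. ∎

*Proof of Corollary 3.* Let $L$ bound the sizes of the systems involved. Apply Theorem 2 to an extremal set $E\subseteq A$, obtaining $E'\subseteq B$. The system consisting of the single form $x_1$ shows that their densities differ by at most $\delta$.

For $m_\Phi$, add at most $\delta|B|+1$ elements to $E'$ to reach density $\alpha$. When $p(B)>L$, each changes $S_\Phi$ by at most $L/|B|$. Thus
$$m_\Phi(\alpha,B)\le m_\Phi(\alpha,A)+(L+1)\delta+L/|B|.$$

For $d_{\mathcal F}$ we use the removal lemma of Král', Serra and Vena [KSV, Theorem 1], in the following form.

> For every $\varepsilon>0$ and $\ell$ there is $\delta>0$ with this property. Let $\Lambda$ be an $s\times\ell$ integer matrix, $s\le\ell$, whose $s\times s$ minors have greatest common divisor coprime to $|B|$. If $\Lambda y=0$ has at most $\delta|B|^{\ell-s}$ solutions in $(E')^\ell$, then deleting at most $\varepsilon|B|$ elements of $E'$ destroys them all.

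The case $s=0$ is trivial. For $\Phi\in\mathcal F$, let the rows of $\Lambda$ be a basis of the lattice of integer relations among its forms. By Smith normal form, the condition on minors holds, and $\ker\Lambda=\Phi(B^D)$ when $p(B)$ is large. Since $S_\Phi(1_{E'})\le\delta$, a small enough $\delta$ gives
$$d_{\mathcal F}(B)\ge d_{\mathcal F}(A)-\delta-|\mathcal F|\varepsilon.$$

Both inequalities also hold with $A$ and $B$ exchanged, so both quantities satisfy the Cauchy criterion. ∎

## References

[A] D. Altman, *A non-flag arithmetic regularity lemma and counting lemma*, arXiv:2209.14083.

[AC] A. Avila, P. Candela, *Towers for commuting endomorphisms, and combinatorial applications*, arXiv:1507.07010.

[BLR] M. Blum, M. Luby, R. Rubinfeld, *Self-testing/correcting with applications to numerical problems*, J. Comput. System Sci. 47 (1993).

[CamS] O. Antolín Camarena, B. Szegedy, *Nilspaces, nilmanifolds and their morphisms*, arXiv:1009.3825.

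[Cr] E. Croot, *The minimal number of three-term arithmetic progressions modulo a prime converges to a limit*, Canad. Math. Bull. 51 (2008).

[CS1] P. Candela, O. Sisask, *On the asymptotic maximal density of a set avoiding solutions to linear equations modulo a prime*, arXiv:1109.2934.

[CS2] P. Candela, O. Sisask, *Convergence results for systems of linear forms on cyclic groups, and periodic nilsequences*, SIAM J. Discrete Math. 28 (2014); arXiv:1212.3681.

[CSz] P. Candela, B. Szegedy, *Regularity and inverse theorems for uniformity norms on compact abelian groups and nilmanifolds*, arXiv:1902.01098.

[ES] G. Elek, B. Szegedy, *A measure-theoretic approach to the theory of dense hypergraphs*, Adv. Math. 231 (2012).

[G] W. T. Gowers, *A new proof of Szemerédi's theorem*, Geom. Funct. Anal. 11 (2001).

[GT1] B. Green, T. Tao, *Linear equations in primes*, Ann. of Math. 171 (2010).

[GT2] B. Green, T. Tao, *An arithmetic regularity lemma, an associated counting lemma, and applications*, arXiv:1002.2028 (revised 2020).

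[GT3] B. Green, T. Tao, *The quantitative behaviour of polynomial orbits on nilmanifolds*, Ann. of Math. 175 (2012).

[GTZ] B. Green, T. Tao, T. Ziegler, *An inverse theorem for the Gowers $U^{s+1}[N]$-norm*, Ann. of Math. 176 (2012).

[HK] B. Host, B. Kra, *Nonconventional ergodic averages and nilmanifolds*, Ann. of Math. 161 (2005).

[KSV] D. Král', O. Serra, L. Vena, *On the removal lemma for linear systems over abelian groups*, European J. Combin. 34 (2013); arXiv:1106.4243.

[M1] F. Manners, *Periodic nilsequences and inverse theorems on cyclic groups*, arXiv:1404.7742.

[M2] F. Manners, *Quantitative bounds in the inverse theorem for the Gowers $U^{s+1}$-norms over cyclic groups*, arXiv:1811.00718.

[Sz1] B. Szegedy, *Higher order Fourier analysis as an algebraic theory I, II*, arXiv:0903.0897 and arXiv:0911.1157.

[Sz2] B. Szegedy, *On higher order Fourier analysis*, arXiv:1203.2260.
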